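\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notheorem}{Theorem}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hyp}[theorem]{Hypothesis}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\wh}{\widehat}
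\newcommand{\ov}{\overline}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\dpr}{dp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title{Dp-finite integral domains in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the integral domains of finite dp-rank with infinite residue field: they are the henselian local domains of finite breadth whose residue field and normalization have finite dp-rank. In mixed characteristic they include Colmez's rings of higher differential constants. The proof uses Fontaine's infinitesimal thickenings and the K\"ahler differentials of deeply ramified valuation rings.
\end{abstract}

\maketitle

\section*{Introduction}
The dp-rank is a notion of dimension in theories without the independence property, and a structure is called dp-finite when its dp-rank is finite. Dp-finite fields were classified by Johnson \cite{J6}. For integral domains the case of rank one is settled. By d'Elb\'ee--Halevi \cite{dEH}, a dp-minimal domain with infinite residue field is a valuation ring, and d'Elb\'ee--Halevi--Johnson \cite{dEHJ} determined the remaining ones.

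In \cite{JN}, Johnson took up the general problem:

\begin{center}
Which integral domains are dp-finite?
\end{center}

\noindent A ring has \emph{breadth} at most $n$ if, among any $n+1$ elements, one lies in the ideal generated by the others. The domains of breadth one are the valuation rings. Johnson found the following necessary conditions.

\begin{notheorem}[{\cite[Theorem 1.3, Lemmas 1.7 and 4.3]{JN}}]
Let $R$ be a dp-finite domain.
\begin{enumerate}
\item[\rm(I)] $R$ is a henselian local ring.
\item[\rm(II)] If the residue field is infinite, or if $R$ is Noetherian, then $R$ has finite breadth and its normalization is a valuation ring definable in $R$.
\end{enumerate}
\end{notheorem}

We prove the converse in every characteristic.

\begin{notheorem}[Theorem~\ref{thm:main}]
A local domain with infinite residue field $k$ is dp-finite if and only if it is henselian, it has finite breadth, and both $k$ and its normalization $\OO$ are dp-finite. The same holds for local domains of finite breadth with any residue field.
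\end{notheorem}

The condition on $\OO$ is explicit (Definition~\ref{def:adm}), so together with \cite{J6} this is a classification. It leaves out the domains which have both finite residue field and infinite breadth. Example~\ref{ex:red} shows that a classification of those would have to include all dp-finite expansions of fields of characteristic $p$ by an additive subgroup.

The difficulty is that $R$ need not be definable in $\OO$, even externally. Johnson \cite{J4} gave an example of dp-rank two in residue characteristic $0$, cut out by a generic derivation of the fraction field. In mixed characteristic there are examples whose fraction field has no nonzero derivation over $\mathbb{Q}_p$. These are the kernel of Fontaine's derivation $d:\ov{\mathbb{Z}}_p\to\Omega^1_{\ov{\mathbb{Z}}_p/\mathbb{Z}_p}$ and the higher analogues introduced by Colmez \cite{Col}. Our theorem shows that they are dp-finite, and that Fontaine's rings $A_{\mathrm{inf}}/(\ker\theta)^{r+1}$ are too. Conversely, up to commensurability, Colmez's rings are the only dp-finite rings between $\mathbb{Z}_p$ and $\ov{\mathbb{Z}}_p$ with fraction field $\ov{\mathbb{Q}}_p$ and infinite residue field (Corollary~\ref{cor:unique}).

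The proof treats $R$ together with all its nilpotent thickenings. Completion turns the derivations hidden in $R$ into nilpotents. Nilpotents over a deeply ramified valuation ring preserve dp-finiteness, because flatness of K\"ahler differentials allows one to lift automorphisms. To pass from characteristic $p$ to characteristic $0$, we tilt a ring which is not a valuation ring.

\section*{Plan of the paper}
Section~\ref{sec:pre} collects facts on breadth and defines the class of admissible domains. Sections~\ref{sec:rv}, \ref{sec:thick} and \ref{sec:compl} give three ways of transferring dp-finiteness: from leading terms to a valued field, from a ring to its thickenings, and from a completion to the original ring. In \S\ref{sec:main} we combine them to prove the main theorem. Section~\ref{sec:ex} treats rings of $p$-adic algebraic integers and finite residue fields.

\section*{Notation}
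Rings are commutative with $1$. For a local domain $R$, we write $K$, $k$, $\OO$ for its fraction field, residue field and normalization. The \emph{conductor} of $R$ is the largest ideal of $\OO$ contained in $R$. When $\OO$ is a valuation ring, $v$ is its valuation and $\Gamma$ its value group. A \emph{prime} $\fp$ is then a prime ideal of $\OO$, and $R_\fp$, $R/\fp$ denote the localization and the quotient at $\fp\cap R$.

A \emph{jump} of $\Gamma$, or of $\OO$, is a convex subgroup $\Delta$ such that $\Gamma/\Delta$ has a least positive element. A \emph{$p'$-field} is a field with no finite extension of degree divisible by $p$. We write $W$, $W_r$ for Witt vectors and $[x]$ for Teichm\"uller lifts.

Definable means definable with parameters. A many-sorted structure is dp-finite if each sort has finite dp-rank $\dpr$. A \emph{saturated} model is saturated in its own, sufficiently large, regular cardinality, and \emph{small} means of smaller cardinality. By absoluteness we may assume that such models exist \cite{HK}. We use the following facts.
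\begin{enumerate}
\item[(M1)] If the fibres of a definable map $X\to Y$ have dp-rank at most $d$, then $\dpr X\le\dpr Y+d$ \cite{KOU}. A structure interpretable in a dp-finite structure, or in a disjoint union of two of them, is dp-finite.
\item[(M2)] The expansion $\MM^{\Sh}$ of $\MM$ by all externally definable sets has the same dp-ranks as $\MM$ \cite[Fact 3.1]{dEHJ}.
\item[(M3)] Let $\MM$ be a saturated structure obtained from $\MM_0$ by adding sorts and relations. Suppose that every automorphism of $\MM_0$ fixing a given small set extends to $\MM$. Then every $\MM$-definable set in the sorts of $\MM_0$ is $\MM_0$-definable \cite[Appendix, Lemma 1]{CH}. Hence these sorts have the same dp-rank in $\MM$ as in $\MM_0$.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}
\subsection{Breadth and orders}
The breadth $\br M$ of a module is the least $n$ such that, among any $n+1$ elements, one lies in the span of the others. We recall its properties from \cite[\S2, \S4]{JN}. Breadth does not increase on subquotients. It is subadditive in extensions and additive in direct sums. A domain $R$ satisfies $\br R=\br_RK$. If this is finite, then $\OO$ is definable and is a finite intersection of valuation rings. If moreover $R$ is henselian local, then $\OO$ is therefore a henselian valuation ring.

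Every submodule of a definable module of finite breadth is externally definable. Consequently a finite algebra over a definable ring of finite breadth is interpretable in the Shelah expansion.

\begin{definition}
Let $R$ be a domain. An \emph{order over $R$} is a ring $\Lambda$ whose total ring of fractions $B$ is Artinian local, with residue map $\theta:B\to K$ such that $\theta(\Lambda)=R$. We call $R$ \emph{universally dp-finite} if every order over $R$ is dp-finite.
\end{definition}

The ring $R$ is an order over itself. If $R$ has finite breadth, then $\br_\Lambda B$ is finite, since $B$ is an iterated extension of copies of $K$. We write $\Lambda_\fp$ for the localization of $\Lambda$ at $\Lambda\cap\theta^{-1}(\fp)$.

\begin{lemma}\label{lem:breadth}
Let $R$ be a henselian local domain of finite breadth, $\Lambda\subset B$ an order over $R$, $n=\br_\Lambda B$, and $\fp$ a prime.
\begin{enumerate}
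\item[\rm(i)] Every $y\in B$ with $\theta(y)\in\OO$ is a root of a monic polynomial of degree $n$ over $\Lambda$. If $x,c\in\Lambda$, $\theta(c)\ne0$ and $\theta(x)\in\theta(c)\OO$, then $x^n\in c\Lambda$.
\item[\rm(ii)] If $x\in\Lambda$ and $\theta(x)\in\fp$, then $x^n\Lambda_\fp\subset\Lambda$. The ring $\Lambda$ contains a proper ideal $\fa$ of $\Lambda_\fp$ of finite colength. For any such ideal, $\Lambda/\fa\subset\Lambda_\fp/\fa$ is an order over $R/\fp$.
\item[\rm(iii)] If $R_\fp\neq\OO_\fp$, then $2\br(R/\fp)\le\br R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The element $y$ is integral over $\Lambda$, so the module $\Lambda[y]$ is generated by $n$ elements. Apply the Cayley--Hamilton theorem. For the second assertion take $y=x/c$.

(ii) The first assertion follows from (i), applied to all $c$ with $\theta(c)\notin\fp$. Let $\fa$ be the ideal of $\Lambda_\fp$ generated by these $x^n$. Every finitely generated ideal has $n$ generators, so the maximal ideal of $\Lambda_\fp/\fa$ is nilpotent. The successive quotients of its powers have dimension at most $n$. Thus $\Lambda_\fp/\fa$ is Artinian, and it is the total ring of fractions of $\Lambda/\fa$.

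(iii) Since $R_\fp$ is not a valuation ring, it has an ideal minimally generated by two elements. Hence $\Frac(R/\fp)^{2}$ is a subquotient of the $R$-module $K$.
\end{proof}

\begin{lemma}\label{lem:witt}
Let $T$ be a dp-finite domain of finite breadth whose fraction field $F$ is perfect of characteristic $p$. Let $Q\supset T$ be a perfect subring of a finite extension of $F$, and let $A$ be a finite $W_r(Q)$-algebra. Let $A_0\subset A$ be a subring which, for some $m$, contains $[x]^{p^m}$ for all $x\in T$. Then $Q$, the $W_r(Q)$-algebra $A$ and its subring $A_0$ are interpretable in $T^{\Sh}$. Moreover $T$ is universally dp-finite.
\end{lemma}
\begin{proof}
The ring $Q$ is externally definable, being a $T$-submodule of a finite extension of $F$. Each $T^{p^j}$ is isomorphic to $T$ and has fraction field $F$, so $Q$ has finite breadth over it. By the Verschiebung filtration, $W_r(Q)$ and $A$ have finite breadth over $W_r(T^{p^{m+r}})$. The image of this last ring lies in $A_0$, since $(x_0,x_1,\dotsc)=\sum p^i[x_i^{1/p^i}]$. So $A_0$ is a submodule of $A$, and the first assertion follows.

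If $\Lambda\subset B$ is an order over $T$, then $B$ is a finite $W_r(F)$-algebra for some $r$. For large $m$ we have $y^{p^m}=[\theta(y)]^{p^m}$ for all $y\in B$. Take $Q=F$, $A=B$ and $A_0=\Lambda$.
\end{proof}

\subsection{Admissible domains}
\begin{definition}\label{def:adm}
A domain $R$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[\rm(a)] $R$ is henselian local of finite breadth.
\item[\rm(b)] The field $k$ and the ordered group $\Gamma$ are dp-finite.
\item[\rm(c)] If $\chr k=p>0$, then $\OO/p\OO$ is finite or $\Frac(\OO/\bigcap_mp^m\OO)$ is a $p'$-field.
\end{enumerate}
\end{definition}

The second alternative in (c) says that $(K,v)$ is defectless, that its residue field is a $p'$-field, and that $[0,v(p)]\cap\Gamma\subset p\Gamma$. This is an elementary condition.

An ordered abelian group is $\ell$-\emph{regular} if its quotient by every nonzero convex subgroup is $\ell$-divisible. By \cite{Far}, \cite{HH1}, the group $\Gamma$ is dp-finite if and only if $\Gamma/\ell\Gamma$ is finite for almost all prime numbers $\ell$ and, for each $\ell$, there is a finite filtration of $\Gamma$ by convex subgroups with $\ell$-regular quotients. These properties pass to convex subgroups, to quotients by them, and to subgroups of finite index. A $2$-regular group has at most one jump, so a dp-finite group has finitely many. For admissible $R$, put
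\[
\nu(R)=\br R+\#\{\text{jumps of }\Gamma\}+
\begin{cases}1&\text{if }\chr K=0,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[\rm(i)] If $R$ satisfies {\rm(a)}, and $k$ and $\OO$ are dp-finite, then $R$ is admissible.
\item[\rm(ii)] Admissibility and $\nu(R)$ are invariant under elementary equivalence.
\item[\rm(iii)] If $R$ is admissible, so is $R/\fp$. None of the three summands of $\nu$ increases from $R$ to $R/\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Condition (b) is clear. Condition (c) holds for every strongly dependent henselian valued field, by results of Johnson and Halevi--Hasson; see \cite[\S2.2]{HH2}.

(ii) The ring $\OO$ is uniformly definable by Lemma~\ref{lem:breadth}(i). A jump $\Delta$ equals $\{\delta\mid 2|\delta|<\gamma\}$, where $\gamma$ lifts the least positive element of $\Gamma/\Delta$. So the jumps form a definable family.

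(iii) The field $F'=\Frac(\OO/\fp)$ is finite over $F=\Frac(R/\fp)$, as it has finite breadth over $R$. The normalization of $R/\fp$ is $F\cap(\OO/\fp)$, and its value group has finite index in a convex subgroup of $\Gamma$. This gives (a), (b) and the assertion on $\nu$.

Condition (c) passes from $\OO$ to $\OO/\fp$, and its first alternative passes to $F\cap(\OO/\fp)$. For the second, let $E$ be a henselian valued field of residue characteristic $p$ having a finite extension which is a $p'$-field. Then $E$ is perfect, and the Sylow $p$-subgroups of its absolute Galois group are finite. They are trivial by the Artin--Schreier theorem, since $E$ is not formally real. So $E$ is a $p'$-field.
\end{proof}

\section{Enrichments of valued fields}\label{sec:rv}
In this section $(K,\OO)$ is a henselian valued field such that the degree of every finite extension of $K$ is invertible in $\OO$. For $\lambda\ge0$ in $\Gamma$, let
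\[
\rv_\lambda:K\to\RV_\lambda=K^\times/\{1+x\mid v(x)>\lambda\}\cup\{0\}
\]
be the leading term map. The set $\RV_\lambda$ carries multiplication, the image of the graph of addition, and a constant of value $\lambda$. We use one arbitrary $\lambda$ in residue characteristic $0$, only $\lambda=0$ in characteristic $p$, and all $\lambda\in\mathbb{N}v(p)$ in mixed characteristic.

An \emph{enrichment} of $K$ is an expansion by new sorts, and by relations involving only the new sorts and the $\RV_\lambda$. Its \emph{auxiliary part} is what remains when the sort $K$ is dropped.

Every enrichment eliminates quantifiers over $K$. This is \cite{Kuh}, \cite[\S4]{Fle} in characteristic $0$ and \cite{Kuh}, \cite[Appendix A]{HH2} in characteristic $p$, combined with \cite[Appendix A]{Rid} for the added structure. In particular, dp-ranks of auxiliary sorts may be computed in the auxiliary part. By \cite[Appendix, Lemma 1]{CH} we also have:
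\begin{enumerate}
\item[(M4)] If $K$ is saturated, every automorphism of the sorts $\RV_\lambda$ extends to $K$. Two small tuples with the same type over these sorts are conjugate under an automorphism fixing these sorts pointwise.
\end{enumerate}

The next proof adapts the argument of Chernikov \cite[\S7]{Che} for burden.

\begin{proposition}\label{prop:rv}
In any enrichment, $\dpr K\le1+\sup_\lambda\dpr\RV_\lambda$.
\end{proposition}
\begin{proof}
Let $f\in K[X]$ be nonzero. For each root $\alpha$ of $f$, let $c_\alpha\in K$ be the mean of its conjugates. Then $v(x-c_\alpha)\ge v(x-\alpha)$ for $x\in K$. So $\rv_\lambda(f(x))$ depends only on the $\rv_\lambda(x-c_\alpha)$. By quantifier elimination, every definable $X\subset K$ therefore has a nonempty finite set of \emph{centres} $c$: for some $\lambda$, membership of $x$ in $X$ depends only on the $\rv_\lambda(x-c)$.

Take an ict-pattern $\varphi_j(x,b_{j,i})$ with rows $1\le j\le N$. We may assume that $b_{j,i}$ includes centres for $\varphi_j(x,b_{j,i})$, with a common $\lambda$, and that the rows are mutually indiscernible. Choose $x$ satisfying $\varphi_j(x,b_{j,0})\wedge\neg\varphi_j(x,b_{j,1})$ for all $j$. Among the centres in the tuples $b_{j,0}$ and $b_{j,1}$, let $c$ be closest to $x$, say from row $j_0$. Put $\xi=\rv_\lambda(x-c)$.

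If $\rv_\lambda(x'-c)=\xi$, then $\rv_\lambda(x'-c')=\rv_\lambda(x-c')$ for all these centres $c'$. So every such $x'$ satisfies $\varphi_j(x',b_{j,0})$ and none satisfies $\varphi_j(x',b_{j,1})$. The rows $j\ne j_0$ are mutually indiscernible over $c$, and none of them is indiscernible over $c\xi$. Hence $N-1\le\dpr\RV_\lambda$.
\end{proof}

\begin{corollary}\label{cor:rv}
Suppose that $\OO$ is equicharacteristic, that $\Gamma$ is dp-finite, and that the residue field is interpreted in a dp-finite structure $\cA$. Then $(K,\OO,\cA)$, with the residue map, is dp-finite.
\end{corollary}
\begin{proof}
In a saturated extension the map $\RV_0\setminus\{0\}\to\Gamma$ splits. The auxiliary part is then interpretable in the disjoint union of $\cA$ and $\Gamma$.
\end{proof}

\section{Infinitesimal thickenings}\label{sec:thick}
\subsection{Flatness of K\"ahler differentials}
Let $V$ be a valuation ring of characteristic $0$, and let $\ov V$ be an extension of $V$ to an algebraic closure. One calls $V$ \emph{deeply ramified} if $\Omega^1_{\ov V/V}=0$. By \cite[Theorem 6.6.12]{GR}, this holds if and only if $V$ has no jump and, when the residue characteristic is $p$, Frobenius is surjective on $V/pV$. This condition is elementary, and it holds for fields.

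\begin{lemma}\label{lem:flat}
Let $V_0\subset V$ be an extension of valuation rings of characteristic $0$. The cotangent complex $\mathbb{L}_{V/V_0}$ is a flat module in degree $0$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $V_0$ is deeply ramified.
\item[\rm(ii)] $V_0\prec V\equiv\kappa[\![s]\!]$ with $\chr\kappa=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every extension of valuation rings of characteristic $0$, the cotangent complex is concentrated in degree $0$. It is torsion-free if the smaller field is algebraically closed \cite[6.5.8, 6.5.20, 6.5.21]{GR}. In case (i), transitivity therefore embeds $\ov V\otimes\Omega^1_{V/V_0}$ in $\Omega^1_{\ov V/V_0}=\Omega^1_{\ov V/\ov V_0}$, which is torsion-free.

In case (ii), adjoin to $V_0$ compatible roots of all orders of a uniformizer. This gives a valuation ring $V_0'$ with divisible value group, and $V\otimes_{V_0}V_0'$ is also a valuation ring. Apply (i) and faithfully flat base change.
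\end{proof}

\begin{definition}
A domain $S$ is \emph{unobstructed} if it is finite free over a valuation subring $V$ of characteristic $0$, where $V$ is either deeply ramified or elementarily equivalent to $\kappa[\![s]\!]$ with $\chr\kappa=0$.
\end{definition}

\begin{lemma}\label{lem:lift}
Work in a saturated structure in which an unobstructed ring $S$ and its subring $V$ are definable. Let $E\to E_0$ be a surjection of rings with square-zero kernel $J$, and let $f:S\to E_0$ be a homomorphism. Assume that $J$ is a definable group on which each element of $S$ acts by a definable map. Let $S_0$ be $S(M)$ for a small model $M$ or, if $S=V$, a small subfield of $S$. Then every lift $S_0\to E$ of $f|_{S_0}$ extends to a lift $S\to E$ of $f$.
\end{lemma}
\begin{proof}
Write $S$ as the union of a continuous chain $(S_\alpha)$ starting at $S_0$, where $S_\alpha=S(M_\alpha)$ for small models $M_\alpha$ when $\alpha>0$. The complex $\mathbb{L}_{S_{\alpha+1}/S_\alpha}$ is obtained by flat base change from a complex as in Lemma~\ref{lem:flat}. So it is a flat module. By saturation, $J$ is pure-injective over the small ring $S_{\alpha+1}$. Hence $\mathrm{Ext}^1(\mathbb{L}_{S_{\alpha+1}/S_\alpha},J)=0$. This group contains the obstruction to extending a lift from $S_\alpha$ to $S_{\alpha+1}$ \cite[III, \S2.2]{Ill}. Conclude by transfinite induction.
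\end{proof}

\subsection{Transfer along a thickening}
\begin{proposition}\label{prop:thick}
Let $\Lambda\subset B$ be an order over an unobstructed domain $S$, and let $\fa$ be an ideal of $\Lambda$ with $\theta(\fa)\ne0$. Let $\MM$ be a dp-finite structure which interprets the rings $S$ and $\Lambda/\fa$ and their maps to $S/\theta(\fa)$. Then $\MM$ remains dp-finite when we add the ring $\Lambda$ and its maps to $S$ and $\Lambda/\fa$.
\end{proposition}

The subring $V$ is not required to be definable in $\MM$.

\begin{proof}
Let $\fn$ be the maximal ideal of $B$ and put $\Lambda_i=\Lambda/(\fa\cap\fn^i)$. Then $\Lambda_1=S\times_{S/\theta(\fa)}\Lambda/\fa$ is interpretable in $\MM$, and $\Lambda_i=\Lambda$ for large $i$. Suppose that we have a dp-finite expansion $\MM_0$ of $\MM$ containing $\Lambda_i$ and its two projections. We show how to add $\Lambda_{i+1}$.

Since $\theta(\fa)\neq0$, the localization of $\Lambda_i$ at the kernel of $\Lambda_i\to S$ is $B/\fn^i$. So this ring and its finitely presented module $\fn/\fn^{i+1}$ are interpretable in $\MM_0$. Let $\pi:\Lambda_{i+1}\to\Lambda_i$ be the projection, and put
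\[
J=\ker\pi\ \subset\ N=\ker(\Lambda_{i+1}\to S).
\]
Then $JN=0$, and $N$ is a $\Lambda_i$-submodule of $\fn/\fn^{i+1}\times\Lambda/\fa$, which has finite breadth. By (M2) we may assume that the $\Lambda_i$-module $N$ and the map $\pi|_N$ belong to $\MM_0$. Let $\MM_1$ be obtained by adding $\Lambda_{i+1}$, the map $\pi$ and the inclusion $N\subset\Lambda_{i+1}$. The fibres of $\pi$ are cosets of $J$. By (M1), it suffices to check the hypothesis of (M3) for $\MM_0$ and $\MM_1$.

Pass to a saturated extension of $(\MM_1,V)$, keeping the notation, and call the original model $M$. Let $\sigma$ be an automorphism of $\MM_0$ fixing the points of $M$. Consider the ring
\[
E=\{(x,y)\in\Lambda_{i+1}^2\mid\sigma\pi(x)=\pi(y)\}\big/\{(z,\sigma z)\mid z\in N\}.
\]
The denominator is an ideal because $\sigma$ respects the $\Lambda_i$-module $N$ and the map $\pi|_N$. The map $(x,y)\mapsto\theta(y)$ makes $E$ a square-zero extension of $S$ by $\{0\}\times J$. The diagonal of $\Lambda_{i+1}(M)$ gives a section over $S(M)$. By Lemma~\ref{lem:lift}, it extends to a section $S\to E$.

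Let $G\subset\Lambda_{i+1}^2$ be the preimage of the image of this section. It is a subring, and an extension of $S$ by the graph of $\sigma|_N$. So both projections $G\to\Lambda_{i+1}$ are bijective. Thus $G$ is the graph of an automorphism of $\Lambda_{i+1}$, which extends $\sigma$ to $\MM_1$.
\end{proof}

\section{Completion}\label{sec:compl}
In this section $R\ne K$ is admissible, $\wh K$ is the completion of $(K,v)$, and $\ov R$ is the closure of $R$ in $\wh K$. Part (i) of the next lemma is close to the density results of \cite[\S3]{J6}. The assertion on the characteristic in (ii) parallels a theorem of Yang on definable field topologies, stated in \cite[\S1.3]{JT}.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[\rm(i)] $\ov R$ is open in $\wh\OO$, and is admissible with value group $\Gamma$.
\item[\rm(ii)] If the conductor of $R$ is zero, then $\chr K=0$ and $\br\ov R<\br R$.
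\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $\ov R$ is not open. Then no finitely generated $R$-submodule of $K$ has open closure. Put $d_0=1$, and choose inductively $x_j\in d_{j-1}\OO$ and $0\ne d_j\in d_{j-1}\OO$ with
\[
x_j\notin\textstyle\sum_{i<j}Rx_i+d_j\OO.
\]
No $x_j$ lies in the span of the others, which contradicts finite breadth.

Thus $\ov R=R+c\wh\OO$ for some nonzero nonunit $c$, and $\wh\OO$ is its normalization. The ring $\ov R$ is local with residue field $k$. It is henselian, because $c\wh\OO$ is a henselian ideal and $\ov R/c\wh\OO$ is a quotient of $R$. Condition (c) persists, since completion preserves perfectness and the absolute Galois group of a henselian field.

Every nonzero element of $\ov R$ is a unit times an element of $R$, and nonzero ideals of $\ov R$ are open, hence closed. So $\br\ov R\le b$ as soon as the following holds:
\begin{equation}\label{eq:approx}
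\text{among any $b+1$ elements of $R$, one lies in the closure of the span of the others.}
\end{equation}
This holds for $b=\br R$, which completes (i).

(ii) Suppose $\chr K=p$, so that $K$ is perfect. Let $q\ge\br R$ be a power of $p$. Given $y\in c\OO$, choose $0\ne a\in R$ with $ay\in R$, and then $x\in R$ with $z=y-x\in a^q\OO$. Lemma~\ref{lem:breadth}(i) gives $(az)^q\in a^qR$. Hence $y^q=x^q+z^q\in R$. Thus $c^q\OO\subset R$, a contradiction.

Let $R^*\succ R$ be saturated, and let $\fq=\bigcap_{a\in K^\times}a\OO^*$, a nonzero prime. The conductor of $R^*$ is zero, so $R^*_\fq\ne\OO^*_\fq$ by Lemma~\ref{lem:breadth}(ii). Then $b=\br(R^*/\fq)<\br R$ by Lemma~\ref{lem:breadth}(iii). Since $R\prec R^*$, condition \eqref{eq:approx} holds for this $b$.
\end{proof}

Let $\Lambda\subset B$ be an order over $R$. The sets $c\Lambda$ with $c\in B^\times$ are a basis at $0$ for a ring topology on $B$. Let $\wh\Lambda\subset C$ be the separated completions of $\Lambda\subset B$, and let $\iota:B\to C$ be the canonical map. Then $\Lambda=\iota^{-1}(\wh\Lambda)$, and $\theta$ extends to $C\to\wh K$.

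\begin{proposition}\label{prop:compl}
Assume that $\chr K=0$ and that $\Gamma$ has countable cofinality.
\begin{enumerate}
\item[\rm(i)] $\wh\Lambda\subset C$ is an order over $\ov R$. There is a composition series of ideals $C=C_0\supset\dotsb\supset C_\ell=0$ such that the image of $\wh\Lambda\cap C_j$ in $C_j/C_{j+1}\cong\wh K$ is bounded.
\item[\rm(ii)] If $\wh\Lambda$ is dp-finite, so is $\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Put $n=\br_\Lambda B$. By Lemma~\ref{lem:breadth}(i), the topology has a decreasing countable basis $c_m\Lambda$ at $0$. The closure of $\theta(c_m\Lambda)$ is the open set $\theta(c_m)\ov R$. By successive approximation, $\theta(\wh\Lambda)=\ov R$. So $\theta:C\to\wh K$ is surjective and open.

Let $\fn$ be its kernel. Lemma~\ref{lem:breadth}(i), applied to approximations from $\Lambda$, gives $x^n=0$ for $x\in\fn\cap\wh\Lambda$, hence for all $x\in\fn$. By polarization, $\fn^n=0$. Filter $C$ by the closures of the powers of $\fn$. The graded pieces are Hausdorff topological vector spaces over $\wh K$, so their finite-dimensional subspaces are closed \cite[VI, \S5, no.\ 2]{Bou}. Among any $n+1$ elements of $C$, one lies in the closure of the $\wh\Lambda$-span of the others, since $C/c\wh\Lambda=B/c\Lambda$. So the graded pieces have dimension at most $n$. Hence $C$ is Artinian local, and has a composition series of closed ideals $C_j$.

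If the image of $\wh\Lambda\cap C_j$ were unbounded, it would be the whole line, as $\ov R$ is open. Then $C_j\subset c\wh\Lambda+C_{j+1}$ for all $c$. This is impossible since $C_{j+1}$ is closed.

(ii) Choose coefficient fields $K\subset B$ and $\wh K\subset C$ compatible with $\iota$, and elements $\gamma_j\in C_j\setminus C_{j+1}$ with $\gamma_0=1$. Take a saturated extension of $(B,\Lambda,K,C,\wh\Lambda,\iota)$, and denote it by a star. Types in $C^*$ are taken in the reduct $(C^*,\wh\Lambda^*)$.

\begin{claim}
Let $E(y)\subset C^*$ be a small subfield, with $\wh K\subset E$ and $y$ transcendental over $E$. Then all elements of some neighbourhood $y+c\wh\Lambda^*$ have the same type over $E\cup C$.
\end{claim}

Let $M\prec C^*$ be a small model containing $C$ and $E(y)$. Put
\[
P=\bigcup_{c\in M^\times}c\wh\Lambda^*,\qquad I=\bigcap_{c\in M^\times}c\wh\Lambda^*.
\]
Then $P$ is a ring containing $M$, the set $I$ is an open ideal of $P$, and $I\subset\wh\Lambda^*\subset P$. As $\ov R$ is open in $\wh\OO$, the ring $V=\theta(P)$ is a henselian valuation ring of residue characteristic $0$. Its maximal ideal is $\theta(I)$, by saturation. It has no jump, because the finitely many jumps of $\Gamma^*$ come from those of $\Gamma$. By (i),
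\begin{equation}\label{eq:free}
P\cap C_j^*=P\gamma_j+(P\cap C_{j+1}^*).
\end{equation}

Let $y'\in y+I$. We name $P$ and $I$ and pass to a further saturated extension, keeping the notation. The properties just listed persist. It suffices to find there an automorphism of $(C^*,\wh\Lambda^*)$ over $E\cup C$ sending $y$ to $y'$.

The field $\theta(E(y))$ lies in $V$, and $\theta(y)$ and $\theta(y')$ have the same residue. By quantifier elimination and (M4), some automorphism $\tau$ of $V$ fixes $\theta(E)$ and the residue field pointwise, and sends $\theta(y)$ to $\theta(y')$.

Apply Lemma~\ref{lem:lift} along the rings $P/(P\cap C_j^*)$. We get a section $s:V\to P$ of $\theta$ whose image contains $E(y)$. The pair $(\tau,s\bmod I)$ defines a homomorphism
\[
V\to V\times_{V/\theta(I)}P/I=P/(I\cap C_1^*).
\]
On the subfield $\theta(E(y))$ it has a lift to $P$ which agrees with $s$ on $\theta(E)$ and sends $\theta(y)$ to $y'$. Applying Lemma~\ref{lem:lift} along the rings $P/(I\cap C_j^*)$, we extend this to a lift $s':V\to P$.

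By \eqref{eq:free}, the $\gamma_j$ form a basis of $P$ over $s(V)$ and over $s'(V)$. Their structure constants lie in $\wh K\subset E$. So
\[
\textstyle\sum_j s(a_j)\gamma_j\longmapsto\sum_j s'(a_j)\gamma_j
\]
is an automorphism of $P$, and it extends to the total ring of fractions $C^*$. It is the identity modulo $I$, so it preserves $\wh\Lambda^*$. It fixes $E\cup C$ and sends $y$ to $y'$. This proves the claim.

Let $\mathcal F$ be the set of $K$-isomorphisms $f:F\to F'$ between small subfields of $B^*$ containing $K$, such that $\iota F\to\iota F'$ is elementary over $C$. A $K$-basis of $B$ adapted to a composition series is a basis of $B^*$ over every coefficient field. Hence $f$ extends to an isomorphism between the subrings $F\otimes_KB$ and $F'\otimes_KB$ of $B^*$. It preserves $\Lambda^*=\iota^{-1}(\wh\Lambda^*)$. We show that these isomorphisms form a back-and-forth system.

Since $F$ lies in a coefficient field of $B^*$, it suffices to extend $f$ to any subfield $F(y)\subset B^*$. Let $\sigma$ be an automorphism of $(C^*,\wh\Lambda^*)$ over $C$ inducing $f$.

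Suppose that $y$ is algebraic over $F$. The henselian field $K$ is algebraically closed in $\wh K$, and so is $K^*$ in $\wh K^*$. By Hensel's lemma in $B^*$ and $C^*$, we have $\sigma\iota(y)=\iota(y')$ for some $y'\in B^*$ such that $F'(y')$ is a field. Send $y$ to $y'$.

Suppose that $y$ is transcendental over $F$. The fields $K^*$ and $\wh K$ are linearly disjoint over $K$ in $\wh K^*$. So the claim applies to the compositum $E$ of $\iota(F)$ and $\wh K$, and to the element $\iota(y)$. The image under $\sigma$ of the resulting neighbourhood meets the dense set $\iota(B^*)$, say in $\iota(y')$. Send $y$ to $y'$.

Consequently, for a tuple $a$ from the coefficient field $K^*\subset B^*$, the type of $\iota(a)$ over $C$ determines the type of $a$ in $(B^*,\Lambda^*)$ over $B$. By compactness, on such tuples each formula of $(B,\Lambda)$ is equivalent to a formula of $(C,\wh\Lambda)$. Write the elements of $B^*$ in a $K$-basis of $B$. An ict-pattern in one variable for $(B,\Lambda)$ then gives one of the same depth, in $\dim_KB$ variables, for $(C,\wh\Lambda)$. Hence $\dpr B\le\dim_KB\cdot\dpr C$.
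\end{proof}

\section{Main theorem}\label{sec:main}
\begin{theorem}[Main theorem]\label{thm:main}
Let $R$ be a domain which has an infinite residue field at some maximal ideal, or has finite breadth. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $R$ is dp-finite.
\item[\rm(ii)] $R$ is henselian local of finite breadth, and $k$ and $\OO$ are dp-finite.
\item[\rm(iii)] $R$ is admissible.
\item[\rm(iv)] $R$ is universally dp-finite.
\end{enumerate}
\end{theorem}

The essential implication is (iii)$\Rightarrow$(iv). We prove it by induction on $\nu(R)$, using two kinds of steps along the chain of primes.

\subsection{Primes contained in $\boldsymbol R$}
\begin{proposition}\label{prop:segment}
Let $R$ be admissible, and let $\fq\subset R$ be a prime such that $\OO_\fq$ is equicharacteristic and has no jump. If $R/\fq$ is universally dp-finite, so is $R$.
\end{proposition}
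\begin{proof}
We may assume $\fq\ne0$. The residue field of $\OO_\fq$ is finite over $\Frac(R/\fq)$, and $R$ is the preimage of $R/\fq$ in $\OO_\fq$. If $\chr K=p$, apply Corollary~\ref{cor:rv} and Lemma~\ref{lem:witt}.

Let $\chr K=0$, and let $\Lambda\subset B$ be an order over $R$. Take a primitive element of the residue extension of $R_\fq\subset\OO_\fq$, and lift its minimal polynomial to a monic $f\in\Lambda_\fq[X]$. By Hensel's lemma, $f$ has a root $\alpha\in B$ such that $\Lambda'=\Lambda_\fq[\alpha]$ is an order over $\OO_\fq$.

Choose $g\in\Lambda_\fq[X]$ with $gf'\equiv1\bmod f$. By Newton's method, a fixed iterate $h\in\Lambda_\fq[X]$ of $X-gf$ satisfies $h(x)=\alpha$ for all $x\in B$ with $\theta(x)=\theta(\alpha)$. Let $u\in\Lambda$ with $0\ne\theta(u)\in\fq$. As $\fq\subset R$, we can take $x\in u^{-1}\Lambda$. Together with Lemma~\ref{lem:breadth}(ii), this gives $u^N\Lambda'\subset\Lambda$ with $N$ independent of $u$.

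Let $\fa\subset\Lambda$ be the ideal of $\Lambda'$ generated by these $u^N$. The maximal ideal $\fq$ of $\OO_\fq$ is not principal, so $\theta(\fa)=\fq$. Hence $\Lambda_\fq/\fa$ has nilpotent maximal ideal and is Artinian. Thus $\Lambda/\fa$ is an order over $R/\fq$, and is dp-finite. Its Shelah expansion $\cA$ interprets the finite $\Lambda_\fq/\fa$-algebra $\Lambda'/\fa$.

By Corollary~\ref{cor:rv}, $(\OO_\fq,\cA)$ is dp-finite. Since $\OO_\fq$ is deeply ramified, so is unobstructed, Proposition~\ref{prop:thick} shows that $(\Lambda',\cA)$ is dp-finite. The ring $\Lambda$ is definable in it, as the preimage of $\Lambda/\fa$.
\end{proof}

\subsection{Consecutive primes}
Throughout this subsection we work under the following hypothesis.

\begin{hyp}\label{hyp}
$R$ is admissible and saturated, $\fq\subsetneq\fp$ are consecutive primes, and $s\OO_\fp\subset R$ for some $s\in\fp\setminus\fq$.
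\end{hyp}

\begin{proposition}\label{prop:step}
If $R/\fp$ is universally dp-finite, so is $R/\fq$.
\end{proposition}

Put $S=R_\fp/\fq\subset U=\OO_\fp/\fq$ and $L=\Frac U$. Let $\kappa$ be the residue field of $S$. The residue field of $U$ is finite over $\kappa$. Let $w$ be the real valuation of $L$ with ring $U$ and $w(s)=1$.

For real $r$, the conditions $w(x)\ge r$ and $w(x)\le r$ lift to type-definable conditions on $K$. So does $x\in S$, which says that $ux\in R/\fq$ for some $u\in R/\fq$ with $w(u)=0$. Saturation therefore gives the following principle.
\begin{enumerate}
\item[$(\dagger)$] Consider a small family of conditions $f(x)\in S$, $f(x)=0$, $w(f(x))\ge r$ or $w(f(x))\le r$, where the $f$ are polynomials over $L$ and the unknowns range over $U$. If every finite subfamily has a solution, the whole family has one.
\end{enumerate}
In particular $L$ is complete. The subring $S\supset sU$ is open and closed, and is henselian.

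Suppose that $w$ is not discrete and $\chr\kappa=p$. Then $L$ is a $p'$-field by Definition~\ref{def:adm}(c), so it is perfectoid. We write $U^\flat\subset L^\flat$ for the tilt and $\sharp:L^\flat\to L$ for the usual multiplicative map \cite[\S3]{Sch}. The field $L^\flat$ is perfect and has the same absolute Galois group as $L$. In characteristic $p$ we have $L^\flat=L$.

\begin{lemma}\label{lem:cohen}
Assume that $w$ is not discrete. Then $U$ is a finite $S$-module, and the following hold.
\begin{enumerate}
\item[\rm(i)] If $\chr\kappa=0$, there is a complete valuation subring $V\subset S$, with value group $\mathbb{R}$ and residue field $\kappa$, over which $S$ and $U$ are finite free.
\item[\rm(ii)] If $\chr\kappa=p$, there is a closed perfect local subring $S^\flat\subset U^\flat$ with residue field $\kappa$, such that $\sharp(S^\flat)\subset S$ and $U^\flat$ is finite over $S^\flat$. It contains the maximal ideal of $V=U^\flat\cap\Frac S^\flat$, and $V$ has value group $\mathbb{R}$.
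\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in U$ have value $\delta>0$. Take a monic equation $\sum_{i\le n}a_iy^i=0$ over $S$, with $n=\br R$. Let $j$ be least such that $a_j$ is a unit. Some $i<j$ must satisfy $w(a_iy^i)\le j\delta$, so $0<w(a_i)\le n\delta$. Thus $S$ has elements $u$ of arbitrarily small positive value.

The inclusion in $\mathbb{R}$ of a finitely generated subgroup can be approximated by homomorphisms into the groups $\mathbb{Z}w(u)$. So $(\dagger)$ gives elements $t^\gamma\in S$, for all real $\gamma\ge0$, with $w(t^\gamma)=\gamma$ and $t^\gamma t^{\gamma'}=t^{\gamma+\gamma'}$.

Let $e_1,\dotsc,e_d\in U$ lift a $\kappa$-basis of the residue field of $U$. By $(\dagger)$, each $x\in U$ has a best approximation in $\sum Se_i$. An error of finite value $\gamma$ could be reduced by a term $t^\gamma\sum a_ie_i$. Hence $U=\sum Se_i$.

(i) Choose a coefficient field $\kappa\subset S$, and put $F_0=\kappa(t^\gamma\mid\gamma\ge0)$. Then $F_0\cap U\subset S$. By Zorn's lemma, choose an immediate extension $F\subset L$ of $F_0$ which is maximal subject to $V=F\cap U\subset S$. The field $F$ is closed in $L$, hence complete. So it has no proper immediate algebraic extension.

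Suppose that $(a_m)_{m\in\mathbb{N}}$ is a pseudo-Cauchy sequence in $F$ without a pseudo-limit in $F$. By $(\dagger)$ there is $x\in L$ with
\[
x_m=(x-a_m)/(a_{m+1}-a_m)\in S\quad\text{for all }m,
\]
since any finitely many of these conditions are satisfied by a later term of the sequence. The sequence is of transcendental type \cite{Kap}. So for $0\ne g\in F[X]$ and large $m$, we have $g(x)=g(a_m)(1+h(x_m))$ with $h\in\fm_V[X]$. Thus $F(x)/F$ is immediate and $F(x)\cap U\subset S$, contradicting maximality.

So $F$ is spherically complete, and the $e_i$ form a basis of $U$ over $V$. The set $\{x\in L\mid\fm_Vx\subset S\}$ is the unit ball of an $F$-norm on $L$. It is free over $V$, since $F$ is spherically complete with value group $\mathbb{R}$. It equals $S$: for such an $x$, principle $(\dagger)$ gives a unit $u$ of $S$ with $ux\in S$.

(ii) Let $\kappa_\gamma$ be the set of residues of the elements of $t^{-\gamma}S\cap U$. These are $\kappa$-subspaces of the residue field of $U$. They increase with $\gamma$, and $\kappa_\gamma\kappa_{\gamma'}\subset\kappa_{\gamma+\gamma'}$. So $\kappa_\gamma$ is constant on some interval $(0,\varepsilon]$ with $\varepsilon\le w(p)$. Its value there is a field, which is perfect, as is $\kappa_0=\kappa$.

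Given $x\in S$, choose by $(\dagger)$ an element $y\in S$ maximizing $\gamma=w(x-y^p)$. If $\gamma<\varepsilon$, there is $z\in S$ of value $\gamma/p$ with $w(x-y^p-z^p)>\gamma$. Then $y+z$ is a better choice than $y$. Hence $\gamma\ge\varepsilon$, and Frobenius is surjective on the image $S_\varepsilon$ of $S$ in $U/t^\varepsilon U$. Taking limits along Frobenius, put
\[
S^\flat=\varprojlim S_\varepsilon\ \subset\ \varprojlim U/t^\varepsilon U=U^\flat.
\]
This subring is closed, perfect and local. It surjects onto $S_\varepsilon$, and $\sharp(S^\flat)\subset S$. It contains $\varpi_\gamma=(t^{\gamma/p^m})_m$ for all $\gamma\geq 0$. Since $U^\flat/\varpi_\varepsilon U^\flat=U/t^\varepsilon U$ is finite over $S^\flat$, so is $U^\flat$, by completeness.

Apply to $U^\flat$ a $\Frac S^\flat$-linear retraction $L^\flat\to\Frac S^\flat$. We see that $V$ lies in a finitely generated fractional ideal of $S^\flat$. So the conductor of $S^\flat\subset V$ is nonzero. It is stable under $p$-th roots, hence contains $\fm_V$.
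\end{proof}

When $\chr\kappa=0$, the ring $S$ is unobstructed. This is Lemma~\ref{lem:cohen}(i) if $w$ is not discrete. If $w$ is discrete, $S$ is finite free over $\kappa[\![s]\!]$. In the next lemma we must avoid naming the subring $V$, since this would name a coefficient field of $S/\fb$, which could destroy the dp-finiteness of $\cA$.

\begin{lemma}\label{lem:zero}
Assume $\chr\kappa=0$. Put $\fb=s^NU$ for some $N\geq1$ if $w$ is discrete, and $\fb=\fm_VS$ otherwise. If the ring $S/\fb$ is interpreted in a dp-finite structure $\cA$, then $(S,\cA)$, with the quotient map, is dp-finite.
\end{lemma}
\begin{proof}
Suppose that $w$ is discrete. Then $(S,\cA)$ is definable in an enrichment of $L$ for the leading term sort given by $L^\times/(1+\fb)\cong\mathbb{Z}\times(U/\fb)^\times$. As $U/\fb$ is finite over $S/\fb$, the auxiliary part is interpretable in the disjoint union of $\cA$ and $(\mathbb{Z},+,<)$. Apply Proposition~\ref{prop:rv}.

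Suppose that $w$ is not discrete. The ring $S$ has a $V$-basis consisting of $1$ and of nonunits. Choose $0\ne\epsilon\in\fm_V$ dividing these nonunits in $U$. Then the image of $S$ in $U/\epsilon U$ is $V/\epsilon V$.

Let $\MM_0$ consist of the valued field $\Frac V$ and of $\cA$, glued along $\kappa$. It is dp-finite by Corollary~\ref{cor:rv}. Let $\MM$ be obtained by adding $(L,U,S)$, the maps $S\to V/\epsilon V$ and $S\to S/\fb$, and the identification of the value groups of $V$ and $U$. Choose $m_0$ with $\epsilon^{m_0}U\subset\epsilon S$. Then $\MM$ is an enrichment of $L$ for $\lambda=m_0w(\epsilon)$.

It suffices to check the hypothesis of (M3). Indeed, $V/\epsilon V$ and the value group then have finite dp-rank in $\MM$. So does the finite $V/\epsilon V$-module $U/\epsilon U$. By (M1), so do all the $U/\epsilon^mU$ and $\RV_\lambda$, and Proposition~\ref{prop:rv} applies.

Pass to a saturated extension of $\MM$ together with the inclusion $V\subset S$. We keep the notation, and mark the original rings by a subscript $0$. Let $(\tau,\alpha)$ be an automorphism of $\MM_0$ over the original model, with $\tau$ acting on $V$ and $\alpha$ on $\cA$. Since $S=V\otimes_{V_0}S_0$ and $U=V\otimes_{V_0}U_0$, the map $\tau$ extends to an automorphism $\widetilde\tau$ of $(L,U,S)$. The ring automorphism $\beta=\widetilde\tau^{-1}\alpha$ of $S/\fb$ is trivial on $\kappa$ and on the image of $S_0$. We need an automorphism $\sigma$ of $(L,U,S)$ inducing $\beta$ on $S/\fb$, and the identity on $V/\epsilon V$ and on the value group. Then $\widetilde\tau\sigma$ extends $(\tau,\alpha)$ to $\MM$.

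The map $S\to V/\epsilon V\times_\kappa S/\fb$ is surjective, and its kernel $I$ lies in $\epsilon U$. Consider the homomorphism
\[
V\to S/I,\qquad a\mapsto(a\bmod\epsilon,\ \beta(a\bmod\fb)).
\]
On $V_0$ it is lifted by the inclusion. Put $\fr=\bigcap_m\epsilon^mU$, so that $U/\fr$ is $\epsilon$-adically complete by saturation. Lemma~\ref{lem:lift}, applied along the rings $S/(I\cap\epsilon^mU)$, gives a $V_0$-linear lift $V\to S/\fr$.

Extend it $U_0$-linearly to $U\to U/\fr$. This map fixes $\epsilon$ and is the identity modulo $\epsilon$. So it induces a valuation-preserving automorphism $\wh\sigma$ of $U/\fr$. This automorphism maps $S/\fr$ into itself, and so does its inverse $\sum_m(1-\wh\sigma)^m$. It induces $\beta$ on $S/\fb$.

The value group of $L$ is divisible, and has a cross-section by saturation. Hence
\[
L^\times/(1+\fr)\cong\Pi\times\Frac(U/\fr)^\times
\]
for some group $\Pi$. The map $1\times\wh\sigma$ preserves values and induces an automorphism of $\RV_\lambda$. By (M4) it extends to an automorphism $\sigma$ of $(L,U)$. As $\sigma$ agrees with $\wh\sigma$ on $U/\epsilon^{m_0}U$, it has the required properties.
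\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $\Lambda\subset B$ be an order over $R/\fq$. Then $\Lambda_\fp$ is an order over $S$.

\emph{Case 1: $\chr\kappa=0$.} Take $\fa\subset\Lambda$ as in Lemma~\ref{lem:breadth}(ii). The ideal $\theta(\fa)$ has finite colength in $S$, so it contains an ideal $\fb$ as in Lemma~\ref{lem:zero}. Replacing $\fa$ by $\fa\cap\theta^{-1}(\fb)$, we may assume $\theta(\fa)=\fb$. The pair $\cA=(\Lambda_\fp/\fa,\Lambda/\fa)$ is dp-finite by assumption. By Lemma~\ref{lem:zero} and Proposition~\ref{prop:thick}, so is $(\Lambda_\fp,\cA)$, in which $\Lambda$ is definable.

\emph{Case 2: $\chr\kappa=p$ and $w$ is discrete.} By Definition~\ref{def:adm}(c), $\OO/p\OO$ is finite, so $L$ is a finite extension of $\mathbb{Q}_p$. As $R/\fq$ is closed in $L$, Proposition~\ref{prop:compl} allows us to assume that $\Lambda$ is $p$-adically complete. Then $\Lambda$ is a $\mathbb{Z}_p$-submodule of the finite $\mathbb{Q}_p$-algebra $B$. So it is interpretable in the dp-finite structure $\mathbb{Z}_p^{\Sh}$.

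In the remaining cases $\chr\kappa=p$ and $w$ is not discrete. Take $S^\flat$ and $V$ as in Lemma~\ref{lem:cohen}(ii), and let $T\subset S^\flat$ be the preimage of $R/\fp\subset\kappa$. The field $\Frac T=\Frac V$ is complete. It is a $p'$-field, as in the proof of Lemma~\ref{lem:adm}(iii). Since $T\supset\fm_V$ and $V/\fm_V$ is finite over $\kappa$, the ring $T$ is dp-finite by Corollary~\ref{cor:rv}. Dividing a finite set by an element of least value shows that $\br T\le1+\br_T(V/\fm_V)<\infty$. Thus Lemma~\ref{lem:witt} applies to $T$.

\emph{Case 3: $\chr L=p$.} Here $T\subset S$. The ring $R/\fq$ contains an ideal of $S$ of finite colength, and each element of $T$ is congruent to an element of $R/\fq$ modulo the maximal ideal of $S$. Hence $T^{p^m}\subset R/\fq$ for some $m$. Lemma~\ref{lem:witt}, with $Q=A=L$, shows that $R/\fq$ is dp-finite. By the last assertion of that lemma, it is universally dp-finite.

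\emph{Case 4: $\chr L=0$.} As in Case 2, we may assume that $\Lambda$ is $p$-adically complete, and that $B$ has a composition series $(C_j)$ as in Proposition~\ref{prop:compl}(i). Choose $\gamma_j\in C_j\setminus C_{j+1}$.

Adjoin to $\Lambda_\fp$ lifts of finitely many generators of $U$ over $S$. We obtain an order $\Lambda_1$ over $U$, contained in $p^{-N}\Lambda$ for some $N$. It is a $p$-adically complete nilpotent thickening of $U$. By Fontaine's universal property \cite[\S1.2]{Fon}, there is a homomorphism
\[
W(U^\flat)\to\Lambda_1,\qquad[x]\mapsto\lim_{m\to\infty}y_m^{p^m},
\]
where $y_m$ is any lift of $(x^{1/p^m})^\sharp$. Its composite with $\theta$ is onto $U$.

For $x\in S^\flat$ we can take $y_m\in\Lambda_\fp$, so the image of $[x]$ lies in $\Lambda_\fp$. For $x\in T$, this image is congruent to an element of $\Lambda$ modulo the maximal ideal of $\Lambda_\fp$. By Lemma~\ref{lem:breadth}(ii), there is therefore an $m$ such that
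\begin{equation}\label{eq:teich}
[x]^{p^m}\in\Lambda\quad\text{for all }x\in T.
\end{equation}

Let $\Lambda_2\subset B$ be the $W(U^\flat)$-algebra generated by the nilpotent elements $p^{-N'}\gamma_j$, $j\ge1$. It is finite over $W(U^\flat)$, and is an order over $U$. The graded pieces of $\Lambda_1$ for the series $(C_j)$ are bounded, so $\Lambda_1\subset\Lambda_2$ for large $N'$. Fix such an $N'$, and choose $r$ with $p^r\Lambda_2\subset\Lambda$. By \eqref{eq:teich} and Lemma~\ref{lem:witt}, the structure $T^{\Sh}$ interprets $L^\flat$, the $W_j(U^\flat)$-algebras $U/p^jU$ for all $j$, and the diagram
\[
\Lambda/p^r\Lambda_2\ \subset\ \Lambda_2/p^r\Lambda_2\ \longrightarrow\ U/p^rU.
\]
(The interpretation of $U/p^jU$ in the tilt is also used by Kartas \cite{Kar}.)

Every element of the $p'$-field $L$ is a $p$-th power, so $\sharp:L^\flat\to L$ is surjective. Hence, for $\lambda\in\mathbb{N}w(p)$, the set $\RV_\lambda(L)$ is a quotient of $L^\flat$. Its equality and its operations are definable in $T^{\Sh}$: after division by a term of least value, they become conditions on Teichm\"uller lifts in some $U/p^jU$. Thus every $\RV_\lambda(L)$ has dp-rank at most $\dpr L^\flat$ in $T^{\Sh}$, and this bound does not depend on $\lambda$.

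By Proposition~\ref{prop:rv}, the enrichment $(L,U,T^{\Sh})$ is dp-finite. The map $U\to U/p^rU$ is definable in it. By Proposition~\ref{prop:thick}, applied to the deeply ramified ring $U$ and the ideal $p^r\Lambda_2$, we may add $\Lambda_2$. Then $\Lambda$ is definable, as the preimage of $\Lambda/p^r\Lambda_2$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i)$\Rightarrow$(ii) follows from Johnson's theorem quoted in the introduction and the definability of $\OO$. Lemma~\ref{lem:adm}(i) gives (ii)$\Rightarrow$(iii), and (iv)$\Rightarrow$(i) is trivial.

We prove (iii)$\Rightarrow$(iv) by induction on $\nu(R)$. By Lemma~\ref{lem:adm}(ii), a given order may be replaced by an elementarily equivalent one.

Suppose first that $R$ is a field. It is perfect, so an order is a finite algebra over $R$ or over some $W_r(R)$. Hence it is dp-finite.

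Suppose next that the conductor of $R$ is zero. By Lemma~\ref{lem:closure}, $\chr K=0$ and $\nu(\ov R)<\nu(R)$. We may take the order to be countable. Then Proposition~\ref{prop:compl} and the induction hypothesis apply.

Suppose finally that $R\ne K$ has nonzero conductor. We may assume that $R$ is saturated. Consider the primes $\fq\subset R$ such that $\OO_\fq$ is equicharacteristic and has no jump. They include $0$ and are closed under unions, so there is a largest one, which we call $\fq$. By Proposition~\ref{prop:segment}, it suffices to prove that $R/\fq$ is universally dp-finite.

If $R_\fq\ne\OO_\fq$, then $\nu(R/\fq)<\nu(R)$ by Lemma~\ref{lem:breadth}(iii), and we are done. If $R/\fq$ is a field or has zero conductor, we are done by the first two cases, since $\nu(R/\fq)\le\nu(R)$. So assume that $R_\fq=\OO_\fq$, that $\fq$ is not maximal, and that $c\OO\subset R$ for some $c\in\OO\setminus\fq$.

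There is a prime $\fp$ immediately above $\fq$. Otherwise $\fq$ would be the intersection of the primes strictly containing it. As there are only finitely many jumps, some prime $\fq'\supsetneq\fq$ would omit $c$ and have $\OO_{\fq'}$ equicharacteristic without jumps. Then $\fq'\subset c\OO\subset R$, against the maximality of $\fq$.

Hypothesis~\ref{hyp} now holds, with $s=cc'$ for any $c'\in\fp\setminus\fq$. By Proposition~\ref{prop:step}, it remains to see that $\nu(R/\fp)<\nu(R)$. If $\OO_\fp/\fq$ is discrete, a jump is lost. If it has mixed characteristic, the third summand of $\nu$ drops. Otherwise $\OO_\fp$ is equicharacteristic without jumps, so $\fp\not\subset R$ by maximality. If we had $R_\fp=\OO_\fp$, then Lemma~\ref{lem:breadth}(ii) would give $\fp\subset R$, because $\fp$ is not principal in $\OO_\fp$. Hence $R_\fp\ne\OO_\fp$, and the breadth drops by Lemma~\ref{lem:breadth}(iii).
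\end{proof}

\section{Rings of $p$-adic algebraic integers and finite residue fields}\label{sec:ex}
\begin{example}\label{ex:colmez}
Let $E$ be a complete discretely valued field of characteristic $(0,p)$ whose residue field has a $p$-basis of $d<\infty$ elements. Following Colmez, put $\OO^{(0)}=\OO_{\ov E}$ and
\[
\OO^{(r)}=\ker\bigl(\OO^{(r-1)}\to\OO_{\ov E}\otimes\Omega^1_{\OO^{(r-1)}/\OO_E}\bigr).
\]
Let $A_{\mathrm{inf}}$ be Fontaine's universal $\OO_E$-thickening of the completion of $\OO_{\ov E}$, and put $A_r=A_{\mathrm{inf}}/(\ker\theta)^{r+1}$. By Colmez \cite{Col} for $d=0$, and by Ohkubo \cite[Theorem 2.4]{Ohk} in general, the derivations above are surjective and
\[
\OO^{(r)}=\ov E\cap A_r,\qquad\OO^{(r)}[1/p]=\ov E,\qquad\OO^{(r)}/p^m\OO^{(r)}\cong A_r/p^mA_r.
\]
Moreover $\ker\theta$ is generated by a regular sequence of length $d+1$ \cite[Proposition 1.2]{Ohk}.

Thus $A_r$ is an order over a valuation ring with algebraically closed fraction field. It has finite breadth, and is dp-finite by Theorem~\ref{thm:main}. Every nonzero ideal of $\OO^{(r)}$ contains a power of $p$, so $\OO^{(r)}$ also has finite breadth. It is henselian local, with normalization $\OO_{\ov E}$ and algebraically closed residue field. Hence $\OO^{(r)}$ is dp-finite.

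The module $(p,\ker\theta)^r/(p,\ker\theta)^{r+1}$ needs $\binom{d+r+1}{r}$ generators. By \cite[Lemma 1.7]{JN}, the dp-rank of $\OO^{(r)}$ is at least this number.
\end{example}

\begin{corollary}
The two-sorted structure consisting of the ring $\OO_{\ov E}$, the module $\Omega^1_{\OO_{\ov E}/\OO_E}$ and the canonical derivation is dp-finite.
\end{corollary}
\begin{proof}
It is interpretable in $\OO^{(1)}$. The module is $\OO_{\ov E}/\OO^{(1)}$. To compute $a\,dx$, choose $0\ne c\in\OO^{(1)}$ with $cx\in\OO^{(1)}$, and $a'\in\OO^{(1)}$ with $a-a'\in c\OO_{\ov E}$. Then $a\,dx=d(a'x)$.
\end{proof}

\begin{corollary}\label{cor:unique}
Take $E=\mathbb{Q}_p$. Let $\mathbb{Z}_p\subset R\subset\ov{\mathbb{Z}}_p$ be a dp-finite ring with infinite residue field and fraction field $\ov{\mathbb{Q}}_p$. Then there is a unique $r$ such that $p^NR\subset\OO^{(r)}\subset p^{-N}R$ for some $N$.
\end{corollary}
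\begin{proof}
Apply Proposition~\ref{prop:compl}(i) to $\Lambda=R$. We get an Artinian local $p$-adic Banach algebra $C$, with unit ball $\wh R$ and residue field $\mathbb{C}_p$, in which $\ov{\mathbb{Q}}_p$ is dense.

We construct open bounded subrings $\Lambda_j\subset C/C_j$ with reduction $\OO_{\mathbb{C}_p}$, starting from $\Lambda_1=\OO_{\mathbb{C}_p}$. Given $\Lambda_j$, choose an open bounded additive subgroup $Y\subset C/C_{j+1}$ which contains $1$ and maps onto $\Lambda_j$. Then $Y\cdot Y\subset Y+Z$ for a bounded $\OO_{\mathbb{C}_p}$-submodule $Z$ of $C_j/C_{j+1}$. Put $\Lambda_{j+1}=Y+Z$.

The universal property of $A_{\mathrm{inf}}$, applied to $\Lambda_\ell$, gives a continuous injection $A_r[1/p]\to C$ for some $r$. It is $\ov{\mathbb{Q}}_p$-linear by Hensel's lemma, so its image is dense. The image is also closed, being a submodule of a finite Banach module over a Noetherian Banach algebra. By the open mapping theorem, $A_r$ and $\wh R$ are commensurable. Now intersect with $\ov{\mathbb{Q}}_p$. The integer $r$ is unique because $r+1$ is the length of $C$.
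\end{proof}

We end with the case which Theorem~\ref{thm:main} excludes.

\begin{example}\label{ex:red}
Let $\kappa$ be an infinite dp-finite field of characteristic $p$, and let $H\subset\kappa$ be an additive subgroup. Let $V$ be the valuation ring of the Hahn field $\kappa(\!(t^{\mathbb{Q}})\!)$, and let $\widetilde H\subset V$ be the preimage of $H$. Then
\[
R_H=\mathbb{F}_p+t\widetilde H
\]
is a local domain with residue field $\mathbb{F}_p$. If $(\kappa,H)$ is dp-finite, so is $R_H$, by Corollary~\ref{cor:rv}. Conversely, $\widetilde H$ is definable in $R_H$, and the decreasing intersection $V=\bigcap_mt^{-1/m}\widetilde H$ is externally definable. So $(\kappa,H)$ is interpretable in $R_H^{\Sh}$.

Hence $R_H$ is dp-finite if and only if $(\kappa,H)$ is. This applies, for instance, to the red fields of Morley rank two \cite{BMZ}, which come from a Hrushovski construction.
\end{example}

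\end{document}
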